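\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\providecommand{\norm}[1]{\left\|#1\right\|}
\providecommand{\ip}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\what}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of Global Stability for the Beta-Plane Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\beta$-plane equation describes a two-dimensional ideal fluid under a Coriolis force that grows linearly with latitude. Pusateri and Widmayer proved that its small, localized solutions are global, decay at the linear rate and scatter in a weighted space. We give a shorter proof of their theorem, with the same norms.

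One integration by parts, followed by interpolation, reduces the weighted estimate to an unweighted bilinear bound. This bound follows from Schur's test and H\"ormander's $L^2$ estimate for oscillatory integrals, after an averaging in the square of the time variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A fluid on a rotating sphere is subject to a Coriolis force whose strength varies with latitude. Working in a tangent plane and keeping the linear part of this variation leads to the $\beta$-plane model \cite{Ped}. With $\beta=1$, the vorticity $\omega:\R\times\R^2\to\R$ solves
\begin{equation}\label{eq}
\partial_t\omega+u\cdot\nabla\omega=L_1\omega,\qquad u=\nabla^\perp(-\Delta)^{-1}\omega,\qquad L_1=\frac{\partial_1}{\Delta},\qquad \omega(0)=\omega_0 .
\end{equation}
Without its right-hand side this is the Euler equation. The skew-adjoint operator $L_1$ is invisible in energy estimates, but it makes localized linear waves decay like $|t|^{-1}$.

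\subsection{Main Result}
The purpose of this article is to give a short proof of the following theorem.

\begin{thm}[Pusateri--Widmayer \cite{PW}]\label{thm0}
Let $\omega_0$ be small in $H^N$, with $N$ large, and in the weighted space $X$ of \eqref{X}. Then \eqref{eq} has a unique global solution. It decays in $L^\infty$ like $(1+|t|)^{-1}$, and $e^{-tL_1}\omega(t)$ converges in $X$ as $t\to\pm\infty$.
\end{thm}

The precise statement is Theorem \ref{thm}, which contains \cite[Theorem 2.2]{PW}. No estimate from \cite{PW} is assumed. The tools we quote are stationary phase, Schur's test, real interpolation and the usual commutator estimate for transport equations.

\subsection{Background}
For a quadratic nonlinearity the decay rate $|t|^{-1}$ just fails to be integrable. H\"older's inequality therefore gives slowly growing Sobolev norms, but no uniform bound for a norm strong enough to imply the decay. Elgindi and Widmayer \cite{EW} propagated one weight for times $\e^{-M}$, where $\e$ is the size of the data and $M$ is arbitrary. The global result is due to Pusateri and Widmayer \cite{PW}. Later work treats, among other things, shear flows \cite{WZZ} and the viscous equation \cite{Y}. We know of no other proof of Theorem \ref{thm0}.

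\subsubsection*{Resonances and the Double Null Form}
Both \cite{EW} and \cite{PW} work in the framework of space-time resonances \cite{GMS}, where a wave of frequency $\xi$ is produced from frequencies $\eta$ and $\zeta=\xi-\eta$ with a phase $\Phi$. We take two discoveries from \cite{PW}. First, the symmetrized nonlinearity is a product of two null factors. Second, the set $\{\Phi=0\}$ is curved where $\zeta_1\ne0$, so that one should separate a strip around $\zeta_1=0$ and use a $TT^*$ argument outside it. Such $TT^*$ arguments go back to \cite{DIP,DIPP}.

In \cite{PW} these facts are used after decomposing the inputs and the output into spatial atoms. A finite speed of propagation lemma is followed by dyadic decompositions in $|\xi-2\eta|$, $|2\xi-\eta|$, $\Phi$ and $\zeta_1$, and by a case analysis in all of these parameters. Here we decompose the nonlinearity only by the sizes of the three frequencies and by the strip. Three observations make this possible.

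\subsubsection*{One Weight Suffices}
The $X$-norm carries $1+\delta$ weights. For the first weight we integrate by parts once in $\eta$, as is customary for null forms \cite{PS,EW}. This uses one null factor, keeps the other, and creates no singularity. If the resulting operators gain a fixed power of time in $L^2$, the remaining $\delta$ weights follow by interpolation with a crude bound.

\subsubsection*{One Input Is a Point Mass}
We prove the gain for operators from $L^1\times L^2$ to $L^2$, with inputs independent of time. By translation invariance the first input may then be taken to be a point mass, so all amplitudes are smooth. The time dependence of the solution is restored by a single integration by parts in $t$.

\subsubsection*{Averaging in $t^2$}
Adding one variable on each side is a classical way to reduce Radon transforms to H\"ormander's estimate \cite{H}; see \cite[Chapter XI]{St}. We do this by writing $t=T\sqrt{p+q}$. With this choice the mixed Hessian of the phase has determinant
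\[
-\frac{3\zeta_1}{2\sqrt{p+q}\,|\zeta|^8}
\]
everywhere, on the resonant set and off it. Thus no cutoff in $\Phi$ or in its gradients is needed. The formula is a variant of the curvature identity in \cite[Section 5]{PW}.

\subsection{Plan of the Article}
Section \ref{s:setup} states the theorem precisely and derives it from a bilinear estimate. Section \ref{s:prelim} contains bounds at a fixed time and the integration by parts. Section \ref{s:I} reduces the bilinear estimate to an unweighted bound, which is proved in Section \ref{s:II}. Auxiliary lemmata are in Section \ref{s:aux}.

\section{Setup}\label{s:setup}
We use $\what g(\xi)=\frac1{2\pi}\int e^{-ix\cdot\xi}g\,dx$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Throughout,
\[
\zeta=\xi-\eta,\qquad \eta\times\zeta=\eta_1\zeta_2-\eta_2\zeta_1,\qquad \Lambda(\xi)=\frac{\xi_1}{|\xi|^2},\qquad \Phi=\Lambda(\xi)-\Lambda(\zeta)-\Lambda(\eta).
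\]
The symbol of $e^{tL_1}$ is $e^{-it\Lambda}$. The profile $f=e^{-tL_1}\omega$ solves $\partial_tf=-e^{-tL_1}(u\cdot\nabla\omega)$. Symmetrizing in $\zeta$ and $\eta$, we write this as $\partial_tf=Q(t;f,f)$, where
\begin{equation}\label{Q}
\what{Q(t;f,g)}(\xi)=\int_{\R^2}e^{it\Phi}\,\m\,\what f(\zeta)\what g(\eta)\,d\eta,\qquad
\m=\frac{\eta\times\zeta}{4\pi}\Big(\frac1{|\eta|^2}-\frac1{|\zeta|^2}\Big).
\end{equation}

\subsubsection*{Notation}
Fix a smooth even function $\varphi:\R\to[0,1]$ which equals $1$ on $[-5/4,5/4]$ and vanishes outside $[-8/5,8/5]$. The letters $K,K_1,K_2,M,R$ denote powers of $2$. Let $\varphi_K(\xi)=\varphi(|\xi|/K)-\varphi(2|\xi|/K)$, let $P_K$ be the multiplier with this symbol, and let $\wt P_K=\sum_{K/4\le K'\le4K}P_{K'}$. We write $K_+=\max\{1,K\}$, $\ip x=(1+|x|^2)^{1/2}$ and $\norm{\cdot}_p=\norm{\cdot}_{L^p}$. We fix
\[
\theta=10^{-4},\qquad 0<\delta\le\theta,\qquad s=1+\delta,\qquad N\ge2.1/\theta .
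\]
Implicit constants may depend on $\delta$ and $N$.

\subsubsection*{The Main Norm}
Let $R_K=\max\{1,1/K\}$. Set $\varphi_{R,K}(x)=\varphi_R(x)$ if $R>R_K$, and $\varphi_{R,K}(x)=\varphi(|x|/R)$ if $R=R_K$. The norm of \cite{PW} is
\begin{equation}\label{X}
\norm g_X=\sup_{K}\sup_{R\ge R_K}K_+^4(KR)^{s}\big\|\wt P_K\varphi_{R,K}P_Kg\big\|_2 .
\end{equation}
It dominates $\|\what g\|_1$, and $X$ is the Banach space of all $g$ with $\what g\in L^1$ for which it is finite. Let $Z=X\cap H^N$. We shall work with the simpler quantities
\[
\norm g_{K,\sigma}=\norm g_2+\sup_{r\ge1}r^\sigma\norm g_{L^2(K|x|\ge r)} .
\]
By Lemma \ref{l:weights},
\begin{equation}\label{XW}
\sup_KK_+^4\norm{P_Kg}_{K,s}\lesssim\norm g_X\lesssim\sup_KK_+^6\norm{P_Kg}_{K,s},\qquad K\norm g_1\lesssim\norm g_{K,s}.
\end{equation}

\subsubsection*{Dispersive Estimate}
For $\psi\in C_c^\infty(\R^2\setminus\{0\})$ we have
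\begin{equation}\label{disp}
\big\|e^{tL_1}\psi(D/K)g\big\|_\infty\lesssim|t|^{-1}K^3\norm g_1 .
\end{equation}
Indeed, the kernel is a multiple of $K^2\int e^{i(Kx\cdot\xi-(t/K)\Lambda(\xi))}\psi(\xi)\,d\xi$. Since $\det\nabla^2\Lambda=-4|\xi|^{-6}$, stationary phase bounds this integral by $CK/|t|$, uniformly in $x$.

Let $\omega=e^{tL_1}g$ and let $u$ be its velocity. From \eqref{XW}, \eqref{disp} and Bernstein's inequality,
\begin{equation}\label{dyadic}
\norm{P_K\omega}_\infty+K\norm{P_Ku}_\infty\lesssim\min\{K,K^2/|t|\}K_+^{-4}\norm g_X .
\end{equation}
Summing over $K$ gives
\begin{equation}\label{decay}
\norm\omega_\infty+\norm{\nabla\omega}_\infty+\norm{\nabla u}_\infty\lesssim\ip t^{-1}\norm g_X,\qquad \sum_K\norm{P_Ku}_\infty\lesssim|t|^{-1/2}\norm g_X .
\end{equation}

\subsubsection*{Main Theorem}
Data in $Z$ need not have finite energy, so we specify the meaning of $u$. By a solution we mean $\omega\in C(\R,H^N)$ such that $u=\sum_KP_K\nabla^\perp(-\Delta)^{-1}\omega$ converges in $L^1_{\mathrm{loc}}(\R,L^\infty)$ and
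\begin{equation}\label{duhamel}
e^{-tL_1}\omega(t)=\omega_0-\int_0^te^{-t'L_1}(u\cdot\nabla\omega)(t')\,dt' .
\end{equation}
The convergence is automatic for solutions of finite energy.

\begin{thm}\label{thm}
Let $0<\delta\le10^{-4}$ and $N\ge2.1\cdot10^4$. There are $\e_0,C>0$ such that, whenever
\[
\norm{\omega_0}_{H^N}+\norm{\omega_0}_X\le\e\le\e_0,
\]
the problem \eqref{eq} has a unique solution $\omega\in C(\R,H^N)$. For all $t$,
\[
\norm{\omega(t)}_{H^N}\lesssim\e\ip t^{C\e},\qquad\|e^{-tL_1}\omega(t)\|_X\lesssim\e,\qquad\norm{\omega(t)}_\infty\lesssim\e\ip t^{-1}.
\]
Moreover, there are unique $f_{\pm\infty}\in X$ such that
\[
\|e^{-tL_1}\omega(t)-f_{\pm\infty}\|_X\lesssim\e^2\ip t^{-1/1000}\qquad\text{for }\pm t\ge0 .
\]
\end{thm}

This covers the range $\delta\le0.5\cdot10^{-4}$, $N\ge2.1/\delta$ of \cite{PW}.

\subsection{Proof of the Main Theorem}
\subsubsection*{Weighted Estimate}
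Given $T\ge1$, split $Q=Q^{\lo}+Q^{\hi}$, where
\[
Q^{\lo}(t;f,g)=\sum_{K_1,K_2\le T^\theta}Q(t;P_{K_1}f,P_{K_2}g).
\]
The following bounds concern functions that do not depend on time.

\begin{prop}\label{p:main}
Let $f,g\in Z$ have Fourier transforms with compact support in $\R^2\setminus\{0\}$. Then
\begin{equation}\label{main1}
\norm{Q(t;f,g)}_X\lesssim t^{-1+2\delta}\ip t^{4\theta}\norm f_Z\norm g_Z\qquad(t>0).
\end{equation}
If $T\ge1$, $t\in[T,2T]$ and $I\subset[T,2T]$ is an interval, then
\begin{align}
\|Q^{\hi}(t;f,g)\|_X&\lesssim T^{-1.02}\norm f_Z\norm g_Z,\label{main2}\\
\Big\|\int_IQ^{\lo}(t;f,g)\,dt\Big\|_X&\lesssim T^{-24\theta}\norm f_X\norm g_X.\label{main3}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm}]
The equation and the norms are invariant under $\omega\mapsto\omega(-t,-x_1,x_2)$, so we consider $t\ge0$.

\medskip\noindent\emph{Step 1: Uniform bounds.}
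The operators $\Pi_n=\sum_{2^{-n}\le K\le2^n}P_K$ are uniformly bounded on $X$ by Lemma \ref{l:weights}. Consider
\[
\partial_tf_n=\Pi_nQ(t;g_n,g_n),\qquad g_n=\Pi_nf_n,\qquad f_n(0)=\omega_0 .
\]
This is an ordinary differential equation in $Z$. Indeed, only finitely many dyadic frequencies occur, so by \eqref{crude} below and rescaling, the right-hand side and its $t$-derivative are bounded quadratic maps on $Z$, locally uniformly in $t\ge0$.

Suppose that $\norm{f_n(t)}_X\le2\e$ on $[0,t_*]$. Let $\omega_n=e^{tL_1}g_n$, with velocity $u_n$, and let $\Delta_j$ be the inhomogeneous Littlewood--Paley blocks. Since $\Pi_n$ is self-adjoint and $\dv u_n=0$,
\begin{equation}\label{energy}
\frac12\frac d{dt}\norm{\Delta_jf_n}_2^2=\int[u_n\cdot\nabla,\Delta_j]\omega_n\;\Delta_j\omega_n\,dx .
\end{equation}
By \eqref{comm}, \eqref{decay} and Gr\"onwall's inequality, $\norm{f_n(t)}_{H^N}\lesssim\e\ip t^{C\e}$. We take $\e_0$ so small that $C\e_0\le\theta$. Then \eqref{main1} gives
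\begin{equation}\label{dt}
\norm{\partial_tf_n(t)}_X\lesssim\e^2t^{-1+2\delta}\ip t^{6\theta}.
\end{equation}

Let $1\le T\le t_1\le t_2\le\min\{2T,t_*\}$, and put $B_t(f,g)=\int_t^{t_2}Q^{\lo}(t';f,g)\,dt'$. Integrating the derivative of $t\mapsto B_t(g_n(t),g_n(t))$, we find
\[
\int_{t_1}^{t_2}Q^{\lo}(t;g_n(t),g_n(t))\,dt=B_{t_1}(g_n(t_1),g_n(t_1))+2\int_{t_1}^{t_2}B_t(g_n(t),\partial_tg_n(t))\,dt .
\]
Hence \eqref{main2}, \eqref{main3} and \eqref{dt} imply
\begin{equation}\label{cauchy}
\norm{f_n(t_2)-f_n(t_1)}_X\lesssim\e^2T^{-0.02+2\theta}+\e^2T^{-24\theta}(1+\e T^{8\theta})\lesssim\e^2T^{-10\theta}.
\end{equation}
Use \eqref{dt} on $[0,1]$ and sum \eqref{cauchy} over dyadic $T$. This gives $\norm{f_n(t)}_X\le\e+O(\e^2)\le\frac32\e$. By continuity, $f_n$ is global and all these bounds hold for all times, uniformly in $n$.

\medskip\noindent\emph{Step 2: The limit.}
Each $P_K$ maps bounded subsets of $X$ to precompact subsets of $L^2$, and the $f_n$ are equicontinuous by \eqref{dt}. Along a subsequence, therefore, $P_Kf_n\to P_Kf$ in $L^2$ for every $K$, locally uniformly in time. The bounds in $X$ and $H^N$, and \eqref{cauchy}, pass to $f$. Let $\omega=e^{tL_1}f$. By \eqref{XW} and \eqref{dyadic}, we have $\nabla\omega_n\to\nabla\omega$ in $L^\infty_{\mathrm{loc}}L^2$ and $u_n\to u$ in $L^1_{\mathrm{loc}}L^\infty$. So \eqref{duhamel} holds.

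The identity \eqref{energy} now holds for $f$. With \eqref{comm} it shows that $2^{jN}\sup_{[0,t]}\norm{\Delta_jf}_2$ is square summable in $j$, and hence $\omega$ is continuous in $H^N$. Decay follows from \eqref{decay}, and scattering from \eqref{cauchy}.

\medskip\noindent\emph{Step 3: Uniqueness.}
Let $\omega,\omega'$ be two solutions, $w=\omega-\omega'$ and $v=u-u'$. The difference of the nonlinearities is $\dv(uw+v\omega')$, and $uw+v\omega'\in L^1_{\mathrm{loc}}L^2$. By \eqref{duhamel}, $e^{-tL_1}v$ is absolutely continuous in $L^2$ and vanishes at $t=0$. Writing $v=\nabla^\perp\psi$ and $w=-\Delta\psi$, we get
\[
\frac12\frac d{dt}\norm v_2^2=\int(uw+v\omega')\cdot\nabla\psi=\sum_{i,j}\int\partial_ju_i\,\partial_i\psi\,\partial_j\psi\lesssim\norm\omega_{H^2}\norm v_2^2 .
\]
Thus $v=0$.
\end{proof}

\subsection{The Phase and the Double Null Form}
Identify $\R^2$ with $\mathbb C$. Then $\Phi=\re F$, where $F(\xi,\eta)=\xi^{-1}-\zeta^{-1}-\eta^{-1}$ is holomorphic, and
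\begin{equation}\label{F}
F=-\frac{\zeta^2+\zeta\eta+\eta^2}{\xi\zeta\eta},\qquad F_\xi=\frac{\eta(\xi+\zeta)}{(\xi\zeta)^2},\qquad F_\eta=\frac{\xi(\zeta-\eta)}{(\zeta\eta)^2},\qquad F_{\xi\eta}=\frac2{\zeta^3}.
\end{equation}
We need two consequences. First, let $V=\bar\xi(\zeta\eta)^2/(\xi|\zeta\eta|^2)$, a unit vector. Then
\[
V\cdot\nabla_\eta\Phi=\re(VF_\eta)=\frac{\xi\cdot(\zeta-\eta)}{|\zeta|^2|\eta|^2}=\frac1{|\eta|^2}-\frac1{|\zeta|^2},
\]
and so
\begin{equation}\label{null}
\m=\frac1{4\pi}(\eta\times\zeta)\,V\cdot\nabla_\eta\Phi .
\end{equation}
Second, since $(\xi+\zeta)(\zeta-\eta)=2\zeta^2-\zeta\eta-\eta^2$,
\begin{equation}\label{curv}
F+\frac{F_\xi F_\eta}{F_{\xi\eta}}=\frac{-3\zeta\eta-3\eta^2}{2\xi\zeta\eta}=-\frac3{2\zeta}.
\end{equation}

\section{Preliminary Bounds}\label{s:prelim}
Fix $K,K_1,K_2$ with $\max\{K_1,K_2\}=1$; the general case will follow by scaling. We assume that
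\[
\Omega=\big\{(\xi,\eta):\ |\xi|/K,\ |\zeta|/K_1,\ |\eta|/K_2\in[1/2,2]\big\}
\]
is not empty. Then the two largest of $K,K_1,K_2$ are comparable to $1$. Put
\[
\nu=K_1K_2=\min\{K_1,K_2\},\qquad\mu=K\nu\approx\min\{K,K_1,K_2\}.
\]
On $\Omega$, the derivatives of $\Phi$ of order $n\geq0$ are $O(\mu^{-1-n})$.

A \emph{symbol} is a function $a=a_0(\xi/K,\zeta/K_1,\eta/K_2)$, where $a_0$ is smooth, is supported where its three arguments have modulus in $[1/2,2]$, and has derivatives bounded independently of $K,K_1,K_2$. We call $a$ \emph{null} if $|a|\lesssim|\eta\times\zeta|/\mu$. Let $Q_a$ be given by \eqref{Q} with $a$ in place of $\m$. These notions are unchanged if the two inputs are exchanged.

\subsection{Bounds at a Fixed Time}
\begin{lemma}\label{l:fixed}
Let $a$ be a symbol, $t>0$ and $A=\nu^{-1}(1+t/\mu)$. For $n=0,1,2$,
\begin{align}
\norm{Q_a(t;f,h)}_2&\lesssim t^{-1}K_1^3\norm f_1\norm h_2,\label{holder}\\
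\norm{\ip{Kx}^nQ_a(t;f,h)}_2&\lesssim\mu A^n\norm f_2\norm{\ip{K_2x}^nh}_2 .\label{crude}
\end{align}
\end{lemma}

\begin{proof}
Choose $\psi\in C_c^\infty(\R^2\setminus\{0\})$ equal to $1$ on $\{1/2\le|\cdot|\le2\}$. By Fourier inversion of $a_0$, the function $Q_a(t;f,h)$ is an average, with integrable density, of translates of
\[
e^{-tL_1}\big[e^{tL_1}\psi(D/K_1)f'\cdot e^{tL_1}h'\big],
\]
where $f',h'$ are translates of $f,h$. So \eqref{holder} follows from \eqref{disp}.

For \eqref{crude}, use $\zeta$ as the variable of integration and apply $K\partial_\xi$ at most $n$ times. A derivative on $e^{it\Phi}a$ costs at most $(K/\mu)(1+t/\mu)=A$. A derivative on $\what h$ is $K_2\partial\what h$ times $K/K_2\lesssim A$. It remains to note that
\[
\Big\|\int\mathbf 1_\Omega|g_1(\zeta)g_2(\eta)|\,d\zeta\Big\|_{L^2_\xi}\lesssim\mu\norm{g_1}_2\norm{g_2}_2 .
\]
This follows from the inequalities of Young and Cauchy--Schwarz, because one of the three frequencies lies in a set of area $O(\mu^2)$.
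\end{proof}

\subsection{One Integration by Parts}
\begin{lemma}\label{l:ibp}
Let $\what f$ and $\what g$ be $H^1$ functions supported in the supports of $\varphi_{K_1}$ and $\varphi_{K_2}$. Then $P_KQ(t;f,g)$ and $Kx_iP_KQ(t;f,g)$ are sums of boundedly many terms. Up to exchanging $(f,K_1)$ with $(g,K_2)$, each term has the form
\begin{equation}\label{terms}
\frac{K_2}{K_1}Q_a(t;f,h),
\end{equation}
where the symbol $a$ does not depend on $t$, and either $h=g$, or $h=K_2x_lg$ and $a$ is null.
\end{lemma}

\begin{proof}
We may assume $K_1=1$ and $K_2=\nu$. Let $\chi$ be a symbol equal to $\varphi_K(\xi)$ on the support of $\what f(\zeta)\what g(\eta)$, and put
\[
W=\frac1{4\pi}\chi\,K\partial_{\xi_i}\Phi\,(\eta\times\zeta)V .
\]
We have $\eta\times\zeta=\mu\,(\eta/\nu)\times(\xi/K)$. Together with \eqref{F} and \eqref{null}, this shows that
\begin{equation}\label{sizes}
\nu K^{-2}\chi\m\quad\text{and the components of }\nu^{-2}W\quad\text{are null symbols.}
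\end{equation}
By \eqref{null}, $\chi\m\,K\partial_{\xi_i}e^{it\Phi}=W\cdot\nabla_\eta e^{it\Phi}$. Therefore
\[
K\partial_{\xi_i}\int e^{it\Phi}\chi\m\what f(\zeta)\what g(\eta)\,d\eta
=\int e^{it\Phi}\Big[K\partial_{\xi_i}\big(\chi\m\what f(\zeta)\big)\what g(\eta)-\dv_\eta\big(W\what f(\zeta)\what g(\eta)\big)\Big]d\eta .
\]
Note that $K\partial_{\xi_i}$ and $\nu\nabla_\eta$ map symbols to symbols.

The term with a derivative on $\what g$ is $-\nu^{-1}W\cdot(\nu\nabla\what g)\what f$. It has the form \eqref{terms} with $h=\nu x_lg$ and $a$ null. The terms with a derivative on $\what f$ have the coefficients $K\chi\m$ and $W$, which are $\nu^{-1}$ times null symbols. The remaining terms, and $P_KQ$ itself, have coefficients $K\partial_{\xi_i}(\chi\m)$, $\dv_\eta W$ and $\chi\m$, which are $\nu^{-1}$ times symbols. As $K_1/K_2=\nu^{-1}$, these last two groups have the form \eqref{terms} with the inputs exchanged.
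\end{proof}

\section{The Weighted Estimate: Part I}\label{s:I}
Here we deduce Proposition \ref{p:main} from an unweighted bound. For $T\ge1$ and an interval $I\subset[T,2T]$, let
\[
B_a(f,h)=\int_IQ_a(t;f,h)\,dt,\qquad\lambda=T^{-1/250}=T^{-40\theta}.
\]

\begin{prop}\label{p:L2}
For every symbol $a$,
\[
\frac{K_2}{K_1}\norm{B_a(f,h)}_2\lesssim\min\{\mu,\lambda\}^{9/10}\,K_1\norm f_1\big(\norm h_2+K_2\norm h_1\big).
\]
If $a$ is null, the term $K_2\norm h_1$ may be omitted.
\end{prop}

The proof is given in Section \ref{s:II}.

\subsection{Interpolation}
\begin{lemma}\label{l:norm}
Let $f,g$ be as in Lemma \ref{l:ibp}. Then
\begin{align}
\norm{P_KQ(t;f,g)}_{K,s}&\lesssim t^{-1+2\delta}\nu^{1-3\delta}\norm f_{K_1,s}\norm g_{K_2,s},\label{n1}\\
\Big\|\int_IP_KQ(t;f,g)\,dt\Big\|_{K,s}&\lesssim T^{-29\theta}\nu^{1/20}\norm f_{K_1,s}\norm g_{K_2,s},\label{n2}\\
\norm{P_KQ(t;f,g)}_{K,s}&\lesssim\nu^{-2s}(1+t)^s\norm f_2\norm g_{K_2,s}\qquad\text{if }K_1=1.\label{n3}
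\end{align}
\end{lemma}

\begin{proof}
For \eqref{n1} and \eqref{n2}, normalize $\norm f_{K_1,s}=\norm g_{K_2,s}=1$. By Lemma \ref{l:weights}(i) it suffices to estimate the terms \eqref{terms}, or their integrals over $I$, in the norm $\norm\cdot_{K,\delta}$. The same lemma gives $K_1\norm f_1\lesssim1$ and $\norm h_{K_2,\delta}\lesssim1$.

\medskip\noindent\emph{Proof of \eqref{n1}.}
Regard \eqref{terms} as a linear operator in $h$, and note that $\mu K_2/K_1\le K$. By Lemma \ref{l:fixed} its norm is $O(\min\{K,\nu/t\})$ on $L^2$, and $O(KA)$ between the spaces with one weight. Lemma \ref{l:weights}(ii) then bounds \eqref{terms} by
\[
KA^\delta\min\{1,y\}^{1-\delta}\lesssim K\nu^{-\delta}y^{1-2\delta}+K\nu^{-2\delta}(t/K)^\delta y^{1-\delta},\qquad y=\frac\nu{tK}.
\]
The right-hand side equals $(K^{2\delta}+1)\,t^{-1+2\delta}\nu^{1-3\delta}$.

\medskip\noindent\emph{Proof of \eqref{n2}.}
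In Proposition \ref{p:L2} we have $\min\{\mu,\lambda\}^{9/10}\le\mu^{1/10}T^{-32\theta}$. With one weight, \eqref{crude} gives the constant $\int_IKA\,dt\lesssim T^2\mu^{-2}$.

If $a$ is null, both are operator bounds in $h$, and we interpolate them. Otherwise $h=g$, so that $K_2\norm h_1+\norm{\ip{K_2x}h}_2\lesssim1$, and we apply \eqref{interp} to the function $B_a(f,h)$. In both cases
\[
\frac{K_2}{K_1}\norm{B_a(f,h)}_{K,\delta}\lesssim\big(\mu^{1/10}T^{-32\theta}\big)^{1-\delta}\big(T^2\mu^{-2}\big)^\delta\lesssim\nu^{1/20}T^{-29\theta}.
\]

\medskip\noindent\emph{Proof of \eqref{n3}.}
By \eqref{sizes}, $P_KQ=K^2\nu^{-1}Q_a$ for a symbol $a$. Interpolating \eqref{crude} between $n=0$ and $n=2$ gives the constant $K^3A^s$. Finally, $A\lesssim(1+t)/(K\nu^2)$.
\end{proof}

\subsection{Summation over Frequencies}
\begin{proof}[Proof of Proposition \ref{p:main}]
By symmetry it suffices to sum the terms
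\[
Q_{M,\nu}(t)=Q(t;P_Mf,P_{\nu M}g),\qquad\nu\le1 .
\]
The dilation $g^M(x)=M^{-1}g(x/M)$ divides frequencies by $M$, and $\|g^M\|_{K/M,s}=\norm g_{K,s}$. Since $\Phi$ and $\m$ are homogeneous of degrees $-1$ and $0$,
\[
Q(t;f,g)^M=M\,Q(t/M;f^M,g^M).
\]
The output of $Q_{M,\nu}$ has frequency $O(M)$. So Lemma \ref{l:norm} and \eqref{XW} give
\begin{align}
\norm{Q_{M,\nu}(t)}_X&\lesssim M_+^2M^{2-2\delta}\,t^{-1+2\delta}\nu^{1-3\delta}\norm f_X\norm g_X,\label{s1}\\
\Big\|\int_IQ_{M,\nu}(t)\,dt\Big\|_X&\lesssim M_+^2M^{2+29\theta}\,T^{-29\theta}\nu^{1/20}\norm f_X\norm g_X&&(M\le T),\label{s2}\\
\norm{Q_{M,\nu}(t)}_X&\lesssim M^{7-N}\nu^{-2s}(1+t)^s\norm f_{H^N}\norm g_X&&(M\ge1).\label{s3}
\end{align}
Summing \eqref{s2} over $\nu\le1$ and $M\le T^\theta$ proves \eqref{main3}.

For $M\ge1$, the geometric mean of \eqref{s1} and \eqref{s3} with exponents $3/4$ and $1/4$ is
\begin{equation}\label{s4}
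\norm{Q_{M,\nu}(t)}_X\lesssim M^{5-N/4}\nu^{1/5}\,t^{-3/4+3\delta/2}(1+t)^{s/4}\norm f_Z\norm g_Z .
\end{equation}
For $t\approx T$, the sum of this over $\nu\le1$ and $M>T^\theta$ has the factor $T^{-1/2-N\theta/4+7\theta}$. As $N\theta\ge2.1$, this proves \eqref{main2}.

To obtain \eqref{main1}, take $T=\max\{1,t\}$. Use \eqref{s1} for $M\le T^\theta$ and \eqref{s4} for $M>T^\theta$.
\end{proof}

\section{The Weighted Estimate: Part II}\label{s:II}
It remains to prove Proposition \ref{p:L2}. Put
\[
G=\mathbf 1_\Omega\min\{T,|\Phi|^{-1}\},\qquad\ell=\log(2+T/\mu).
\]
Since $|\int_Ie^{it\Phi}dt|\le2G$ on $\Omega$, we have
\begin{equation}\label{pointwise}
|\what{B_a(f,h)}(\xi)|\lesssim\int|a|\,G\,|\what f(\zeta)|\,|\what h(\eta)|\,d\eta .
\end{equation}

\subsection{Small Frequencies}
Suppose $\mu\le\lambda$, so that $\ell\lesssim\log(2/\mu)$. By \eqref{pointwise}, Schur's test and Lemma \ref{l:schur}(ii),
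\[
\norm{B_a(f,h)}_2\lesssim\frac{\ell^2\mu^3}{K^2K_2^2}\norm f_1\norm h_2=\ell^2\mu K_1^2\norm f_1\norm h_2 .
\]
This proves the proposition in this case.

From now on $\mu\ge\lambda$. Then $K,K_1,K_2\gtrsim\lambda$ and $\ell\lesssim\log(2/\lambda)$. It suffices to show
\begin{equation}\label{goal}
\norm{B_a(f,h)}_2\lesssim\lambda^3\norm f_1\big(\norm h_2+\norm h_1\big),
\end{equation}
without the term $\norm h_1$ if $a$ is null. Let $\kappa=\lambda^{14}$, and split $f=f^\flat+f^\sharp$ with $\what{f^\flat}(\zeta)=\varphi(\zeta_1/\kappa)\what f(\zeta)$. Both parts have $L^1$ norm $O(\norm f_1)$.

\subsection{Estimate in the Strip}
Here we treat $f^\flat$, so \eqref{pointwise} holds with $G$ replaced by $G^\flat=G\mathbf 1_{|\zeta_1|\le2\kappa}$. By Lemma \ref{l:schur}(ii), the function $\xi\mapsto\int G^\flat d\eta$ is $O(\ell^2/\lambda)$ in $L^\infty$. It is $O(\kappa\ell^2/\lambda)$ in $L^1$, as one sees by integrating first at fixed $\zeta$. Hence
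\[
\|B_a(f^\flat,h)\|_2\lesssim\kappa^{1/2}\ell^2\lambda^{-1}\norm f_1\norm h_1\lesssim\lambda^3\norm f_1\norm h_1 .
\]

Now let $a$ be null. Write $\equiv$ for equality on $\Omega$ up to $O(\lambda^{-2}|\zeta_1|)$. Since $\xi_1=\eta_1+\zeta_1$ and $|\eta|^2-|\xi|^2=|\zeta|^2-2\xi\cdot\zeta$,
\[
|\xi|^2|\eta|^2\Phi\equiv\eta_1(|\eta|^2-|\xi|^2)\equiv\eta_1|\zeta|^2-2\xi_1\xi_2\zeta_2,\qquad
\zeta_2|\xi|^4\partial_{\xi_2}\Phi\equiv-2\xi_1\xi_2\zeta_2 .
\]
Subtracting these gives a bound for $\eta_1|\zeta|^2$. In the strip, therefore,
\[
|a|\lesssim\lambda^{-1}(|\eta_1|+|\zeta_1|)\lesssim\lambda^{-3}\big(|\Phi|+|\partial_{\xi_2}\Phi|\big)+\lambda^{-5}\kappa .
\]
Fix $\eta$. Then $\xi_1$ ranges over an interval of length $4\kappa$. We use $|\Phi|G\le1$ for the first term, Lemma \ref{l:schur}(i) for the second and Lemma \ref{l:schur}(ii) for the third, and obtain
\[
\int|a|G^\flat d\xi\lesssim\lambda^{-3}\kappa\ell+\lambda^{-6}\kappa\ell^2\lesssim\lambda^8\ell^2 .
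\]
Also $\int|a|G^\flat d\eta\lesssim\ell^2/\lambda$ for fixed $\xi$. Schur's test gives
\[
\|B_a(f^\flat,h)\|_2\lesssim\lambda^{7/2}\ell^2\norm f_1\norm h_2\lesssim\lambda^3\norm f_1\norm h_2 .
\]

\subsection{Estimate outside the Strip}
We show that $\|B_a(f^\sharp,h)\|_2\lesssim\lambda^3\norm f_1\norm h_2$ for every symbol $a$.

\medskip\noindent\emph{Step 1: Averaging in $t^2$.}
Let $J=\{t^2/T^2:t\in I\}\subset[1,4]$. For $0\le p\le\lambda^4$, the interval $I_p=\{T\sqrt{p+q}:q\in J\}$ differs from $I$ by a subset of $[T,3T]$ of measure $O(\lambda^4T)$. By \eqref{holder}, replacing $I$ by $I_p$ changes $B_a(f^\sharp,h)$ by $O(\lambda^4\norm f_1\norm h_2)$ in $L^2$.

For $z=(\xi,p)\in\R^2\times[0,1]$ and $w=(\eta,q)\in\R^2\times[1,4]$, define
\[
\Psi=\sqrt{p+q}\;\Phi(\xi,\eta),\qquad b=\frac{a(\xi,\eta)\,(1-\varphi(\zeta_1/\kappa))}{\sqrt{p+q}},\qquad
(S\phi)(z)=\int e^{iT\Psi}b\,\phi(w)\,dw .
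\]
Substitute $t=T\sqrt{p+q}$ and $\what f(\zeta)=\frac1{2\pi}\int f(y)e^{-iy\cdot\xi}e^{iy\cdot\eta}dy$. The Fourier transform of $\int_{I_p}Q_a(t;f^\sharp,h)\,dt$ becomes
\[
\frac T{4\pi}\int f(y)\,e^{-iy\cdot\xi}\,S\big[\mathbf 1_J(q)e^{iy\cdot\eta}\what h(\eta)\big](\xi,p)\,dy .
\]
Average over $p\in[0,\lambda^4]$. By the inequalities of Cauchy--Schwarz and Minkowski,
\begin{equation}\label{avg}
\|B_a(f^\sharp,h)\|_2\lesssim\big(\lambda^4+T\lambda^{-2}\norm S_{L^2\to L^2}\big)\norm f_1\norm h_2 .
\end{equation}

\medskip\noindent\emph{Step 2: The mixed Hessian.}
With $\sigma=\sqrt{p+q}$ and $E=\nabla_\xi\nabla_\eta\Phi$,
\[
\det\nabla_z\nabla_w\Psi=\det\begin{pmatrix}\sigma E&\nabla_\xi\Phi/(2\sigma)\\ \nabla_\eta\Phi^{\intercal}/(2\sigma)&-\Phi/(4\sigma^3)\end{pmatrix}
=-\frac{\det E}{4\sigma}\big(\Phi+\nabla_\eta\Phi\cdot E^{-1}\nabla_\xi\Phi\big).
\]
In complex notation $v\cdot Ev'=\re(F_{\xi\eta}vv')$ and $v\cdot\nabla_\xi\Phi=\re(F_\xi v)$. Thus $E^{-1}\nabla_\xi\Phi=F_\xi/F_{\xi\eta}$ and $\det E=-|F_{\xi\eta}|^2=-4|\zeta|^{-6}$. The last bracket is therefore the real part of \eqref{curv}, and
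\begin{equation}\label{det}
\det\nabla_z\nabla_w\Psi=-\frac{3\zeta_1}{2\sigma|\zeta|^8}.
\end{equation}

\medskip\noindent\emph{Step 3: H\"ormander's estimate.}
On the support of $b$, the determinant \eqref{det} has modulus $\gtrsim\kappa$ and the entries of the matrix are $O(\lambda^{-3})$. Its least singular value is therefore $\gtrsim\gamma:=\kappa\lambda^6=\lambda^{20}$.

Let $r=c\gamma\lambda^4=c\lambda^{24}$, with $c$ a small constant. Using smooth partitions of unity at scale $r$, cut the bounded ranges of $z$ and of $w$ into $O(r^{-3})$ balls each, with bounded overlap. Consider a product of two balls which meets the support of $b$. On it, derivatives of $\Psi$ of order $n$ are $O(\lambda^{-1-n})$. In particular the mixed Hessian varies by $O(r\lambda^{-4})=O(c\gamma)$. If $c$ is small, it follows that
\[
\big|\nabla_w\big(\Psi(z,w)-\Psi(z',w)\big)\big|\gtrsim\gamma|z-z'| .
\]
For $|\alpha|\ge2$ we also have
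\[
\big|\partial_w^\alpha\big(\Psi(z,w)-\Psi(z',w)\big)\big|\lesssim\lambda^{-2-|\alpha|}|z-z'|\lesssim\gamma r^{1-|\alpha|}|z-z'| .
\]
Derivatives of $b$ of order $n$ are $O(\kappa^{-n})=O(r^{-n})$. By Lemma \ref{l:hormander}, each piece of $S$ has norm $O((T\gamma)^{-3/2})$. Summing the pieces with the Cauchy--Schwarz inequality in each variable, we get
\[
\norm S_{L^2\to L^2}\lesssim r^{-3}(T\gamma)^{-3/2}\lesssim T^{-3/2}\lambda^{-102}.
\]
As $T^{-1/2}=\lambda^{125}$, the bracket in \eqref{avg} is $O(\lambda^4)$. This proves \eqref{goal} and Proposition \ref{p:L2}, and with them Theorem \ref{thm}.\qed

\section{Useful Lemmata}\label{s:aux}
\subsubsection*{Weighted Spaces}
\begin{lemma}\label{l:weights}
The following hold uniformly in $K$ and $K'$.
\begin{itemize}
\item[(i)] $\norm{\ip{Kx}g}_2+K\norm g_1\lesssim\norm g_{K,s}\approx\norm g_2+\sum_i\norm{Kx_ig}_{K,\delta}$.
\item[(ii)] Let $0<\sigma<n$. Then
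\begin{equation}\label{interp}
\norm g_{K,\sigma}\lesssim\norm g_2^{1-\sigma/n}\norm{\ip{Kx}^ng}_2^{\sigma/n}.
\end{equation}
If a linear map $U$ satisfies $\norm{Uh}_2\le C_0\norm h_2$ and $\norm{\ip{Kx}^nUh}_2\le C_1\norm{\ip{K'x}^nh}_2$, then $\norm{Uh}_{K,\sigma}\lesssim C_0^{1-\sigma/n}C_1^{\sigma/n}\norm h_{K',\sigma}$.
\item[(iii)] $\norm g_X\approx\sup_KK_+^4\big(K_+^s\norm{P_Kg}_2+\norm{P_Kg}_{K,s}\big)$. The operators $\Pi_n$ are uniformly bounded on $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows by summing over dyadic annuli, since $s>1$.

For (ii), the Peetre functional of the couple $\big(L^2,L^2(\ip{Kx}^{2n}dx)\big)$ at $\rho$ is comparable to $\norm{\min\{1,\rho\ip{Kx}^n\}g}_2$. Hence $\norm\cdot_{K,\sigma}$ is equivalent to the norm of the real interpolation space with parameters $(\sigma/n,\infty)$. Both claims are then the basic properties of that space \cite[Chapter 3]{BL}.

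For (iii), let $g_R=\wt P_K\varphi_{R,K}P_Kg$, and note that $KR_K=K_+$. We have $\norm{g_R}_2\le\norm{P_Kg}_2$ for $R=R_K$, and $\norm{g_R}_2\le\norm{P_Kg}_{L^2(|x|\ge5R/8)}$ for $R>R_K$. This bounds $\norm g_X$ from above.

Conversely, let $\norm g_X=1$. From $P_Kg=\sum_Rg_R$ we get $\norm{P_Kg}_2\lesssim K_+^{-4-s}$. Given $r\ge1$, the terms with $KR\ge r/8$ have total norm $O(K_+^{-4}r^{-s})$. The others add up to $\wt P_K$ applied to a function supported in $K|x|\le r/5$, of norm at most $\norm{P_Kg}_2$. The kernel of $\wt P_K$ decays rapidly, so they contribute $O(r^{-2}\norm{P_Kg}_2)$ on $K|x|\ge r$.

Finally, $\Pi_n\wt P_K$ is convolution with $K^2\psi(Kx)$, where $\psi$ ranges over a bounded set of Schwartz functions. By (ii) it is uniformly bounded for $\norm\cdot_{K,s}$.
\end{proof}

\subsubsection*{A Schur Lemma}
We use the notation of Section \ref{s:II}. Bounds of this kind appear in \cite[Section 6]{PW}.

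\begin{lemma}\label{l:schur}
\leavevmode
\begin{itemize}
\item[(i)] If $y$ is one of $\xi_1,\xi_2,\eta_1,\eta_2$ and the other three are fixed, then $\int G|\partial_y\Phi|\,dy\lesssim\ell$.
\item[(ii)] Fix one of $\xi,\zeta,\eta$, and let $K'$ be the corresponding number among $K,K_1,K_2$. The integral of $G$ over either of the other two is $\lesssim\ell^2\mu^3(K')^{-4}\lesssim\ell^2/\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
As a function of $y$, the phase is rational of bounded degree. So it is constant or takes each value a bounded number of times. Since $|\Phi|\lesssim1/\mu$ on $\Omega$, the integral in (i) is
\[
\lesssim\int_{|\tau|\lesssim1/\mu}\min\{T,|\tau|^{-1}\}\,d\tau\lesssim\ell .
\]

The phase is symmetric in $(-\xi,\zeta,\eta)$, and we will use only that the two largest frequencies are comparable to $1$. So in (ii) we may fix $\xi$. By (i), the integral of $G|\nabla_\eta\Phi|$ over a disc of radius $r$ is $O(r\ell)$. The variable $\eta$ lies in a disc of radius $O(K_1K_2)$, and by \eqref{F},
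\[
|\nabla_\eta\Phi|\approx K|\zeta-\eta|/(K_1K_2)^2 .
\]
For a small constant $c$, the region $|\zeta-\eta|\ge c$ thus contributes $O(\ell(K_1K_2)^3/K)=O(\ell\mu^3/K^4)$.

The region $|\zeta-\eta|<c$ meets $\Omega$ only if $K\approx K_1\approx K_2\approx1$. There, each of the $O(\ell)$ dyadic annuli $|\zeta-\eta|\approx r\in[1/T,c]$ contributes $O(\ell)$, and the disc $|\zeta-\eta|\le1/T$ contributes $O(1/T)$.
\end{proof}

\subsubsection*{Oscillatory Integrals}
The next lemma is H\"ormander's estimate \cite{H}, with explicit dependence on the parameters.

\begin{lemma}\label{l:hormander}
Let $D,D'\subset\R^3$ be balls of radius $r$. Let $b(z,w)$ be smooth and supported in $D\times D'$, with $|\partial_w^\alpha b|\lesssim r^{-|\alpha|}$ for all $\alpha$. Let $\Psi$ be smooth and real, and suppose that for $z,z'\in D$ the function $\phi(w)=\Psi(z,w)-\Psi(z',w)$ satisfies on $D'$
\[
|\nabla\phi|\gtrsim\gamma|z-z'|,\qquad|\partial^\alpha\phi|\lesssim\gamma r^{1-|\alpha|}|z-z'|\quad(|\alpha|\ge2).
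\]
Then the operator $S$ with kernel $e^{iT\Psi}b$ has norm $O((T\gamma)^{-3/2})$ on $L^2(\R^3)$.
\end{lemma}

\begin{proof}
The kernel of $SS^*$ is $\int e^{iT\phi(w)}b(z,w)\overline{b(z',w)}\,dw$. Rescale $D'$ to the unit ball and integrate by parts four times. This bounds the kernel by $Cr^3(1+T\gamma r|z-z'|)^{-4}$, whose integral in $z$ or in $z'$ is $O((T\gamma)^{-3})$. Schur's test concludes the proof.
\end{proof}

\subsubsection*{The Commutator Estimate}
For $N>0$, a vector field $u$ and a function $\omega$, \cite[Lemma 2.100]{BCD} states that
\begin{equation}\label{comm}
\Big(\sum_j2^{2jN}\norm{[u\cdot\nabla,\Delta_j]\omega}_2^2\Big)^{1/2}\lesssim\norm{\nabla u}_\infty\norm\omega_{H^N}+\norm{\nabla\omega}_\infty\norm{\nabla u}_{H^{N-1}} .
\end{equation}
When $u$ is the velocity of $\omega$, the last factor is $O(\norm\omega_{H^N})$.

\end{document}
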